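\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dq}{\mathcal{D}_q}
\newcommand{\sq}{\mathcal{S}_q}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{L}}

\begin{document}

\title{A short proof of a characterization of\\ Askey-Wilson polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\{P_n\}_{n=0}^{\infty}$ be monic orthogonal polynomials and let
$\dq$ be the Askey-Wilson operator. Kenfack Nangho and Jordaan proved that the
structure relation
\[
\pi(x)\dq^2P_n(x)=\sum_{j=-2}^{2}a_{n,n+j}P_{n+j}(x),\quad
a_{n,n-2}\neq0,\quad n=2,3,\dots,
\]
with $\deg\pi\le4$, is equivalent to the orthogonality of $\{\dq^2P_n\}$ for the
weight multiplied by $\pi$, and to a second order divided difference equation.
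We give a short proof in which the second order operator is obtained by solving
four homogeneous linear equations in five unknowns. We also deduce directly that
the $P_n$ are Askey-Wilson polynomials or limits of them.
\end{abstract}

\section{Introduction}
Let $\mu$ be a positive measure on $\mathbb{R}$ with infinite support and finite
moments, and put $\langle f,g\rangle=\int fg\,d\mu$. The monic polynomials $P_n$,
$\deg P_n=n$, that are orthogonal for this inner product obey a recurrence
\begin{equation}\label{ttrr}
xP_n=P_{n+1}+a_nP_n+b_nP_{n-1},\quad n=0,1,2,\dots,
\end{equation}
in which $P_{-1}=0$, the $a_n$ are real and $b_n>0$ for $n\ge1$.

Three properties single out the Jacobi, Laguerre and Hermite families among such
sequences. They solve a second order differential equation (Bochner
\cite{Bochner}), their derivatives are again orthogonal (Hahn \cite{Hahn}), and
$\pi P_n'$ is a combination of $P_{n-1}$, $P_n$ and $P_{n+1}$ for a fixed nonzero
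polynomial $\pi$ (Al-Salam and Chihara \cite{AC}). The last property is called a
structure relation. Its analogue for the forward difference was treated by
Garc\'ia, Marcell\'an and Salto \cite{GMS}, and its analogue for the Jackson
derivative by Datta and Griffin \cite{DG}.

In the usual basic hypergeometric notation, the Askey-Wilson polynomials
\cite{AW}, \cite[(14.1.1)]{KLS} are
\[
p_n(x;a,b,c,d|q)=\frac{(ab,ac,ad;q)_n}{a^n}\,
{}_4\phi_3\left(\begin{matrix}q^{-n},\,abcdq^{n-1},\,az,\,a/z\\
ab,\,ac,\,ad\end{matrix};q,q\right),
\]
where $x=(z+z^{-1})/2$, so that $x=\cos\theta$ when $z=e^{i\theta}$. For them the
role of the derivative is played by the Askey-Wilson operator $\dq$, recalled in
\S\ref{prelim}. Ismail \cite[Conjecture 24.7.9]{IsmailBook} proposed to
characterize these polynomials by a structure relation for $\dq^2$. Kenfack
Nangho and Jordaan \cite{KJ} did so with the relation
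\begin{equation}\label{structure}
\pi(x)\dq^2P_n(x)=\sum_{j=-2}^{2}a_{n,n+j}P_{n+j}(x),\quad
a_{n,n-2}\neq0,\quad n=2,3,\dots,
\end{equation}
and they extended their result to other lattices in \cite{KJ2}.

The difficult part of their main theorem \cite[Theorem 3.2]{KJ} is to pass from
the orthogonality of $\{\dq^2P_n\}$ to a second order equation for $P_n$. They
follow Hahn's method. They derive an inhomogeneous recurrence for $\dq P_n$, reach
by a chain of eliminations an equation whose coefficients depend on $n$, and
remove this dependence by examining the zeros of $P_{n+1}$. Castillo and Mbouna
\cite{CM} later obtained a second order equation from the orthogonality of
$\{\dq^kP_n\}$ for any fixed $k$. In the opposite direction, the orthogonality of
the divided differences can be drawn from the theory of the Pearson equation on
lattices, due to Foupouagnigni, Kenfack Nangho and Mboutngam \cite{FKM} and to
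Castillo, Mbouna and Petronilho \cite{CMP}.

Our purpose is to prove the whole of \cite[Theorem 3.2]{KJ} by a simpler argument
that relies on none of these results. It rests on two observations. First, a count
of dimensions yields one nonzero second order operator $L$ such that
$LP_n+\lambda_nP_n$ has degree at most one for every $n\ge2$. Second, remainders
of bounded degree must vanish. Thus no equation with polynomial coefficients
depending on $n$ ever appears, the coefficients of $L$ are not computed, and no
recurrence for $\dq P_n$ is needed. The second observation also extends an equation
assumed only for $n\ge5$, as it is in \cite{KJ}, to all $n$. The proof uses only
\eqref{ttrr} and four standard rules of calculus for $\dq$. We record these rules
and their consequences in \S\ref{prelim}, and prove the theorem and the resulting
characterization in \S\ref{main}.

\section{Preliminaries}\label{prelim}
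We fix $0<q<1$. Polynomials are real, except in the proof of Corollary \ref{cor},
and $\deg0=-\infty$. Put $x=x(s)=(q^s+q^{-s})/2$ and write
$f^{\pm}=f(x(s\pm\frac12))$ and $\delta=x^+-x^-$. The Askey-Wilson operator and
the averaging operator are
\[
\dq f=\frac{f^+-f^-}{\delta},\qquad \sq f=\frac{f^++f^-}{2}.
\]
The operator $\sq$ preserves the degree of a polynomial. The operator $\dq$
annihilates constants and lowers every positive degree by exactly one, so it maps
the space of polynomials onto itself. Set
\[
\alpha=\tfrac12(q^{1/2}+q^{-1/2}),\quad \beta=2\alpha^2-1,\quad
U_1=(\alpha^2-1)x,\quad U_2=(\alpha^2-1)(x^2-1).
\]
Then $\dq x=1$ and $\sq x=\alpha x$, and the four rules are
(cf. \cite[p.~302]{IsmailBook}, \cite[p.~169]{Fou})
\begin{align}
\dq(fg)&=\sq f\,\dq g+\dq f\,\sq g,\label{r1}\\
\sq(fg)&=\sq f\,\sq g+U_2\,\dq f\,\dq g,\label{r2}\\
\dq\sq f&=\alpha\,\sq\dq f+U_1\dq^2f,\label{r3}\\
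\sq^2f&=U_1\sq\dq f+\alpha U_2\dq^2f+f.\label{r4}
\end{align}

Let $\cL$ be the vector space of operators
\[
L=\phi\,\dq^2+\psi\,\sq\dq,\qquad \deg\phi\le2,\quad\deg\psi\le1.
\]
They annihilate constants and do not raise degrees. Since $Lx=\psi$ and $Lx^2$
determine $\phi$ and $\psi$, the dimension of $\cL$ is five. To $L$ we attach the
operator $\tL=U_2\psi\,\dq^2+\phi\,\sq\dq$.

The next lemma collects known identities. Part (i) is the usual rule for
differentiating an equation of hypergeometric type (cf. \cite{Fou,FKM}) and part
(ii) is Lagrange's identity. Formula \eqref{quad} is a form of one of the relations
of Zhedanov's Askey-Wilson algebra \cite{Zhedanov}; see \cite{GH} for the use of
operator identities in characterization problems.

\begin{lemma}\label{ident}
Let $L=\phi\,\dq^2+\psi\,\sq\dq\in\cL$ and let $f$, $g$ be polynomials.
\begin{enumerate}
\item[(i)] There are $L'\in\cL$, depending linearly on $L$, and a constant $\nu$
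such that $\dq L=(L'+\nu)\dq$.
\item[(ii)] There is a polynomial $h$ such that $g\,Lf-f\,Lg=Lh$.
\item[(iii)] With $\rho=2\alpha\phi+(1-\beta)x\psi$, which has degree at most two,
\begin{gather}
L(xf)=\beta x\,Lf+2\alpha\,\tL f+\psi f,\label{lin}\\
L(x^2f)-2\beta x\,L(xf)+(x^2+\beta^2-1)Lf=\rho f.\label{quad}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Expanding $\dq Lf$ by \eqref{r1}, \eqref{r3} and \eqref{r4} gives the identity
with $\nu=\dq\psi$ and
\[
L'=(\sq\phi+U_1\sq\psi+\alpha U_2\dq\psi)\,\dq^2
+(\dq\phi+\alpha\sq\psi+U_1\dq\psi)\,\sq\dq.
\]

(ii) Let $W=\sq g\,\dq f-\sq f\,\dq g$. Since
$f^{\mp}=\sq f\mp\frac12\delta\,\dq f$, and likewise for $g$, we have
$W=g^{\mp}\dq f-f^{\mp}\dq g$ for either sign. Replacing $s$ by $s\pm\frac12$ gives
$W^{\pm}=g\,(\dq f)^{\pm}-f\,(\dq g)^{\pm}$. Hence
$\phi\,\dq W+\psi\,\sq W=g\,Lf-f\,Lg$, and any $h$ with $\dq h=W$ will do.

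(iii) Applying $\dq$ and $\sq$ to $\dq(xf)=\alpha x\,\dq f+\sq f$, we get from
\eqref{r1}--\eqref{r4}
\begin{align}
\dq^2(xf)&=\beta x\,\dq^2f+2\alpha\,\sq\dq f,\label{d2x}\\
\sq\dq(xf)&=\beta x\,\sq\dq f+2\alpha U_2\,\dq^2f+f.\nonumber
\end{align}
Combining these with the coefficients $\phi,\psi$ gives \eqref{lin}. Combining them
with the coefficients $U_2\psi,\phi$ gives
$\tL(xf)=\beta x\,\tL f+2\alpha U_2\,Lf+\phi f$. This becomes \eqref{quad} when
$\tL$ is expressed through \eqref{lin}, because
$4\alpha^2U_2=(\beta^2-1)(x^2-1)$.
\end{proof}

\section{Proving the theorem of Kenfack Nangho and Jordaan}\label{main}
Let $V_n$ be the linear span of $P_n,P_{n+1},\dots$. It consists of the polynomials
orthogonal to all polynomials of degree less than $n$. A nonzero element of $V_n$
has degree at least $n$, and $gV_n\subset V_{n-k}$ whenever $\deg g\le k\le n$. We
first show that remainders of bounded degree vanish.

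\begin{lemma}\label{rigid}
Let $L=\phi\,\dq^2+\psi\,\sq\dq$ be a nonzero element of $\cL$. Suppose that for
each $n\ge5$ there is a constant $\lambda_n$ with $\deg(LP_n+\lambda_nP_n)\le1$.
Then, with suitable $\lambda_0,\dots,\lambda_4$, we have $LP_n+\lambda_nP_n=0$ for
all $n\ge0$. Moreover, $\deg\psi=1$.
\end{lemma}

\begin{proof}
Choose $\lambda_0,\dots,\lambda_4$ so that $r_n=LP_n+\lambda_nP_n$ has degree less
than $n$ for every $n\ge0$. Define linear operators by $\Lambda P_n=\lambda_nP_n$
and $E=L+\Lambda$, so that $EP_n=r_n$. For $n\ge2$ we have
\begin{equation}\label{R}
R_n:=E(x^2P_n)-2\beta x\,E(xP_n)+(x^2+\beta^2-1)EP_n\in V_{n-2}.
\end{equation}
Indeed, $L$ contributes $\rho P_n\in V_{n-2}$ by \eqref{quad}, and the three terms
contributed by $\Lambda$ lie in $V_{n-2}$ because $\Lambda V_k\subset V_k$. By
\eqref{ttrr}, $E(xP_n)$ is a linear combination of $r_{n-1},r_n,r_{n+1}$, while
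$E(x^2P_n)$ is a linear combination of $r_{n-2},\dots,r_{n+2}$ in which $r_{n-2}$
has the coefficient $b_nb_{n-1}\ne0$.

If infinitely many $r_n$ are nonzero, let $\ell\in\{0,1\}$ be the largest degree
that occurs infinitely often. For large $n$ with $\deg r_n=\ell$, the term $x^2r_n$
has higher degree than all the other terms of $R_n$. Then $\deg R_n=\ell+2<n-2$,
contrary to \eqref{R}. If there is a last nonzero remainder $r_m$, then
$R_{m+2}=b_{m+2}b_{m+1}r_m$ is nonzero and has degree less than $m$, again contrary
to \eqref{R}. So every $r_n$ is zero.

In particular $\psi=LP_1=-\lambda_1P_1$. If $\psi=0$, then $\phi\neq0$ and
$\phi\,\dq^2P_n=-\lambda_nP_n$. The cases $n=2,3$ show that $\phi$ is a constant
multiple of $P_2$ and divides $P_3$. By \eqref{ttrr}, $P_2$ then divides $b_2P_1$,
which is impossible. Hence $\deg\psi=1$.
\end{proof}

The following is \cite[Theorem 3.2]{KJ}, stated there for $d\mu=w(x)\,dx$. As in
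the proof given there, orthogonality with respect to $\pi\,d\mu$ means that the
integral of the product of two members is zero if and only if their indices
differ. The sign of $\pi$ is discussed in Remark \ref{sign}.

\begin{theorem}\label{thm}
For the monic orthogonal polynomials $\{P_n\}_{n=0}^{\infty}$ of $\mu$, each of the
following statements implies the other two.
\begin{enumerate}
\item[(a)] The structure relation \eqref{structure} holds for some polynomial $\pi$
with $\deg\pi\le4$.
\item[(b)] The sequence $\{\dq^2P_n\}_{n=2}^{\infty}$ is orthogonal with respect to
$\pi\,d\mu$ for some polynomial $\pi$ with $\deg\pi\le4$.
\item[(c)] For some polynomials $\phi$, $\psi$ with $\deg\phi\le2$, $\deg\psi=1$ and
some constants $\lambda_n$,
\begin{equation}\label{SL}
\phi\,\dq^2P_n+\psi\,\sq\dq P_n+\lambda_nP_n=0,\quad n=5,6,\dots.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
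Write $Q_n=\dq^2P_n$. Since $\deg Q_n=n-2$ for $n\ge2$, the polynomials
$Q_2,Q_3,\dots$ form a basis. Step 1 shows that (a) and (b) are both equivalent to
the existence of a polynomial $\pi$ such that
\begin{equation}\label{weak}
\pi\ne0,\qquad\deg\pi\le4,\qquad \pi Q_n\in V_{n-2}\quad(n\ge2).
\end{equation}
Step 2 proves (b)$\Rightarrow$(c), and Step 3 proves (c)$\Rightarrow$\eqref{weak}.

\medskip\noindent Step 1. Each of (a) and (b) implies \eqref{weak}, by the two
descriptions of $V_{n-2}$. Conversely, \eqref{weak} gives
$\langle\pi Q_n,Q_m\rangle=0$ for $m<n$ and so, by symmetry, for $m\ne n$. The
nonzero polynomial $\pi Q_n$ cannot be orthogonal to a whole basis, so
$\langle\pi Q_n,Q_n\rangle\neq0$. This is (b). Also, $\pi Q_n$ lies in $V_{n-2}$
and has degree at most $n+2$, so it has an expansion as in \eqref{structure}. Here
$a_{n,n-2}\langle P_{n-2},Q_n\rangle=\langle\pi Q_n,Q_n\rangle\ne0$, which gives (a).

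\medskip\noindent Step 2. Assume (b) and put $v(f)=\int f\pi\,d\mu$. Then
$v(gQ_n)=0$ whenever $\deg g<n-2$. By \eqref{d2x} and \eqref{ttrr},
\[
2\alpha\,\sq\dq P_n=Q_{n+1}+(a_n-\beta x)Q_n+b_nQ_{n-1}.
\]
For any $K\in\cL$, therefore, $KP_n$ is a combination of $Q_{n+1}$, $Q_n$, $Q_{n-1}$
with polynomial coefficients of degrees at most $1$, $2$, $1$. It follows that
\begin{equation}\label{free}
v(KP_n)=0\qquad\text{for all } K\in\cL \text{ and all } n\ge5.
\end{equation}

Applying Lemma \ref{ident}(i) twice, we get a linear map $L\mapsto L''$ of $\cL$
into itself such that $\dq^2L=(L''+\eta)\dq^2$, where $\eta$ is a constant depending
on $L$. Since $\dim\cL=5$, the four homogeneous linear equations
\[
v(L''P_n)=0,\qquad n=1,2,3,4,
\]
have a solution $L\ne0$. Together with \eqref{free} and $L''P_0=0$, they show that
$v(L''h)=0$ for every polynomial $h$. By Lemma \ref{ident}(ii),
\[
v(g\,L''Q_n)=v(Q_n\,L''g)=0\qquad\text{if }\deg g<n-2.
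\]
As $\deg L''Q_n\le n-2$, it follows from (b) that $L''Q_n$ is a constant multiple
of $Q_n$. So $(L''+\eta)Q_n=-\lambda_nQ_n$ for some constant $\lambda_n$, that is,
\[
\dq^2(LP_n+\lambda_nP_n)=0,\qquad n\ge2.
\]
Thus $\deg(LP_n+\lambda_nP_n)\le1$, and Lemma \ref{rigid} gives (c).

\medskip\noindent Step 3. Assume (c) and let $L=\phi\,\dq^2+\psi\,\sq\dq$. As in
\cite{KJ}, we commute $L$ with $x$ (cf. also \cite{Koornwinder}) and take
\begin{equation}\label{pi}
\pi=\phi^2-U_2\psi^2=\phi^2+(\alpha^2-1)(1-x^2)\psi^2.
\end{equation}
This polynomial has degree at most four. It is nonzero, being positive at each
point of $(-1,1)$ where $\psi\neq0$. By Lemma \ref{rigid}, equation \eqref{SL} holds
for all $n\ge0$, so $LV_k\subset V_k$ for all $k$. For $n\ge2$, formula \eqref{lin}
now gives $\tL P_n\in V_{n-1}$, and the definitions of $L$ and $\tL$ give
\begin{equation}\label{piQ}
\pi Q_n=\phi\,LP_n-\psi\,\tL P_n\in V_{n-2}.
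\end{equation}
This is \eqref{weak}.
\end{proof}

In \cite[Corollary 3.3]{KJ} the polynomials are then identified by quoting
Ismail's generalization of Bochner's theorem \cite{Ismail2003}. For completeness we
give a direct argument, which uses the familiar device of factoring a quartic
(cf. \cite{Ismail2003,KJ2}). We need only the following facts from \cite{AW} and
\cite[\S14.1]{KLS}. The function $p_n(x;a,b,c,d|q)$ is a polynomial in $x,a,b,c,d$
of degree at most $n$ in $x$, and its coefficient of $x^n$ is
$2^n(abcdq^{n-1};q)_n$. With $\breve f(z)=f((z+z^{-1})/2)$, it is an eigenfunction
of the operator
\begin{equation}\label{AWop}
\begin{gathered}
f\mapsto A(z)\bigl(\breve f(qz)-\breve f(z)\bigr)
+A(z^{-1})\bigl(\breve f(q^{-1}z)-\breve f(z)\bigr),\\
A(z)=\frac{\sigma(z)}{(1-z^2)(1-qz^2)},
\end{gathered}
\end{equation}
when $\sigma(z)=(1-az)(1-bz)(1-cz)(1-dz)$.

\begin{corollary}\label{cor}
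The monic orthogonal polynomials $P_n$ satisfy \eqref{structure} with
$\deg\pi\le4$ exactly when they are the monic Askey-Wilson polynomials for some
complex parameters $a,b,c,d$, possibly zero, or the coefficientwise limits of these
as one or more parameters tend to $\infty$.
\end{corollary}

\begin{proof}
With $z=q^s$ we have $\delta=\kappa(z-z^{-1})$, where
$\kappa=(q^{1/2}-q^{-1/2})/2$. The definitions of $\dq$ and $\sq$ show that
$L=\phi\,\dq^2+\psi\,\sq\dq$ is the operator \eqref{AWop} with
\[
\sigma(z)=q^{1/2}\kappa^{-2}z^2\bigl(\phi+\tfrac12\delta\psi\bigr)
=\sigma_0+\sigma_1z+\dots+\sigma_4z^4.
\]
Under $z\mapsto z^{-1}$, $\phi$ is even and $\delta\psi$ is odd. So, with complex
coefficients allowed, $(\phi,\psi)\mapsto\sigma$ is a linear bijection onto the
polynomials of degree at most four. Letting $z\to\infty$ in \eqref{AWop}, we find
$Lx^n=-\lambda_nx^n+\cdots$ with $\lambda_n=(1-q^{-n})(\sigma_0-\sigma_4q^{n-1})$.
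Hence
\begin{equation}\label{diff}
\lambda_n-\lambda_m=(q^{-m}-q^{-n})(\sigma_0-\sigma_4q^{n+m-1}).
\end{equation}

Assume \eqref{structure}. By Theorem \ref{thm} and Lemma \ref{rigid}, there is an
$L\in\cL$ with $LP_n=-\lambda_nP_n$ for all $n\ge0$ and $\psi=-\lambda_1P_1\neq0$.
We check that the $\lambda_n$ are distinct, a property called admissibility in
\cite{CMP}. If $\lambda_n=\lambda_m$ with $n\ne m$, put $N=n+m$. Then \eqref{diff}
gives $\lambda_N=\lambda_0=0$, so that $N\ge2$, and also $\lambda_{N-1}=\lambda_1$.
By \eqref{lin}, the coefficient of $P_{N-1}$ in $2\alpha\tL P_N\in V_{N-1}$ is
$b_N(\lambda_1-\lambda_{N-1})=0$. So \eqref{piQ} gives
$\pi Q_N=-\psi\,\tL P_N\in V_{N-1}$ for the polynomial \eqref{pi}, whereas
$\langle\pi Q_N,Q_N\rangle\ne0$ by Step 1. This is a contradiction.

Consequently $P_n$ is the only monic eigenfunction of $L$ of degree $n$. Its
coefficients solve a triangular system with diagonal entries
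$\lambda_n-\lambda_m\ne0$, $m<n$, and the solution of this system varies
continuously under small changes of $\sigma$. After rescaling $L$, write
\[
\sigma(z)=z^k\prod_{j=k+1}^{4}(1-t_jz),\qquad 0\le k\le4,\quad t_j\in\mathbb{C}.
\]
If $k=0$, then $(t_1t_2t_3t_4q^{n-1};q)_n\ne0$ by \eqref{diff}, so $P_n$ is the
monic multiple of $p_n(x;t_1,t_2,t_3,t_4|q)$. If $k\ge1$, put $t_1=\dots=t_k=t$.
Then $(-t)^{-k}\prod_{j=1}^4(1-t_jz)\to\sigma(z)$ as $t\to\infty$. For each $n$ the
corresponding monic Askey-Wilson polynomial therefore exists for large $t$ and
tends to $P_n$.

Conversely, let the $P_n$ be the limits of monic Askey-Wilson polynomials along a
sequence of parameter values, which may be constant. Scale the coefficient vectors
of the corresponding $\sigma$ to length one and pass to a convergent subsequence.
The limit is a nonzero operator $\phi\,\dq^2+\psi\,\sq\dq$, possibly complex, with
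every $P_n$ as an eigenfunction. Since the $P_n$ are real, its real or its imaginary
part is a nonzero element of $\cL$ with the same property. Lemma \ref{rigid} gives
(c), and Theorem \ref{thm} gives \eqref{structure}.
\end{proof}

\begin{remark}\label{sign}
By Steps 1 and 3, the polynomial \eqref{pi} serves in both (a) and (b). It is
nonnegative on $[-1,1]$. So, for a measure in the variable $x=\cos\theta$, Theorem
\ref{thm} also holds when $\pi\,d\mu$ is required to be a positive measure.
\end{remark}

\begin{remark}
Step 1 shows that the conditions $a_{n,n-2}\ne0$ in \eqref{structure} may be
replaced by the single condition $\pi\ne0$. Step 2 does not use the form of $v$, so
it applies to any linear functional for which $\{\dq^2P_n\}_{n=2}^{\infty}$ is
orthogonal. This recovers, for our $P_n$, the case $k=2$ of the result of \cite{CM}
mentioned in the introduction.
\end{remark}

\end{document}
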